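\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{Assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Sasaki-Einstein metrics of Mabuchi and Nakagawa]
{A short construction of the Sasaki-Einstein metrics of Mabuchi and Nakagawa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the theorem of Mabuchi and Nakagawa
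that the canonical circle bundle of a Koiso-Sakane $\PP^1(\C)$-bundle
carries a Sasaki-Einstein metric. One formula defines the radial function
of the Ricci-flat cone on the whole complement of the zero section of the
canonical bundle. Neither transverse K\"ahler geometry nor a gluing
argument is needed.
\end{abstract}
\maketitle

\section{Introduction}

Irregular Sasaki-Einstein manifolds first appeared in the work of
Gauntlett, Martelli, Sparks and Waldram \cite{GMSW1}, \cite{GMSW2}, which
was motivated by string theory (see also \cite{CLPV}). The existence
problem in the toric case was later settled by Futaki, Ono and Wang
\cite{FOW}.

\medskip
Recall that a compact Riemannian manifold $(S,g)$ of dimension $2m+1$ is
called {\it Sasaki} when the metric
$$
\overline{g}:=dr^2+r^2g\quad\text{on}\quad C(S):=S\times\R_{>0}
$$
is K\"ahler for a complex structure $J$. Its {\it Reeb field} is
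$J(r\,\partial/\partial r)$, restricted to $r=1$. The curvature formula for
a cone gives the following:

\begin{Fact}[cf.\ {\cite[Chapter~11]{BG}}]\label{fact:cone}
The metric $\overline{g}$ is Ricci-flat exactly when $\Ric(g)=2m\,g$.
\end{Fact}

Mabuchi and Nakagawa \cite{MN} conjectured that the canonical circle bundle
of a Fano manifold with a K\"ahler-Ricci soliton always carries a
Sasaki-Einstein metric (see \cite{ALL} for recent progress). They verified
this for the $\PP^1(\C)$-bundles studied in \cite{Sakane}, \cite{KS},
\cite{Mabuchi}. These are built from a compact connected complex manifold
$W$ of dimension $n$ and a Hermitian holomorphic line bundle $(L,h)$ on
$W$, subject to two conditions.

\begin{Assumption}\label{assumption}
(1) $W$ carries a K\"ahler form $\omega_0$ with
$\Ric(\omega_0)=\omega_0$.

\smallskip\noindent
(2) The eigenvalues $\mu_1,\dotsc,\mu_n$ of
$\gamma:=\ii\,\dbar\partial\log h$ relative to $\omega_0$ are constant and
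lie in the open interval $(-1,1)$.
\end{Assumption}

\noindent
We write $M:=\PP(L\oplus\mathcal{O}_W)$, and denote by $S_W^L$ the circle
bundle of the canonical bundle $K_M$. No condition is imposed on the Futaki
invariant of $M$. Our aim is a simpler proof of the following result:

\begin{Theorem}[Mabuchi and Nakagawa \cite{MN}]\label{thm:main}
If Assumption~\ref{assumption} holds, then $S_W^L$ carries a
Sasaki-Einstein metric for some Reeb field, and each K\"ahler class of the
total space $K_M$ contains a complete Ricci-flat K\"ahler metric.
\end{Theorem}

The proof in \cite{MN} introduces transverse holomorphic coordinates and
solves the transverse K\"ahler-Einstein equation away from the two
distinguished sections of $M$. It extends the solution across them by an
argument from \cite{Mabuchi}, and then rebuilds the Sasaki structure from
the transverse metric. A second route is due to Apostolov, Jubert and
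Lahdili \cite[Proposition~2 and Theorem~3]{AJL}. They translate the problem
into a weighted soliton equation on $M$, and solve it for a wider class of
bundles by means of the theory of Han and Li \cite{HL}. For
$\PP^1(\C)$-bundles this last step can be replaced by the momentum
construction (cf.\ \cite{HS}, and see also \cite{NN}). One then still needs
the translation, together with the curvature formula and the boundary
conditions of that construction.

\medskip
We work on the cone from the outset. The complement of the zero section of
$K_M$ is a bundle over $W$ with fiber $(\C^2\setminus\{0\})/\pm1$, and so
it has two natural functions $s_1$, $s_2$, the squared lengths of the two
fiber coordinates. We define the radial function $r$ by solving
$$
s_1=r^{2(n+2)a}\,u(x),\qquad s_2=r^{2(n+2)(1-a)}\,v(x)
$$
for $r$ and $x$, where $u$ and $v$ come from a single quadrature. The
inverse function theorem shows that $r$ is smooth everywhere, and one wedge
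product shows that the complex Hessian of $r^2$ has constant determinant.
Thus the first assertion needs only calculus and Fact~\ref{fact:cone}. The
second is deduced from the first by Goto's theorem \cite{Goto}, just as in
\cite{MN}.

\begin{Remark}
The metrics are not new. The polynomial $q$ below and the choice of $a$ by
the intermediate value theorem come from \cite{MN}, up to a change of
variables, and formula \eqref{eq:omega} is of the type introduced by Calabi
\cite{Calabi} and Koiso and Sakane \cite{KS}. Factoring a simple zero out
of $u$ is the familiar boundary condition of toric geometry
\cite{Guillemin}. When $L$ is a rational power of $K_W$, the
$\C^2/\pm1$-bundle appears in Martelli and Sparks \cite{MS}. For
$W=\PP^1(\C)$, the cone potential was studied in complex coordinates in
\cite{BLMP}. Our contribution is the global parametrization
\eqref{eq:param}, which yields smoothness, positivity and Ricci-flatness
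together.
\end{Remark}

\section{Holomorphic coordinates on $K_M$}\label{section:coordinates}

Let $X$ be the complement of the zero section in $K_M$, and put
$N:=n+2=\dim_\C X$. Over a small open set $U\subset W$, take holomorphic
coordinates $w=(w^1,\dotsc,w^n)$ and a holomorphic frame $e$ of $L$, with
fiber coordinate $\zeta$. We abbreviate $dw^1\wedge\dotsm\wedge dw^n$ to
$dw$. To a point $(w,z_1,z_2)$ of $U\times(\C^2\setminus\{0\})$ we assign
the element
$$
z_2^2\,dw\wedge d\zeta=-z_1^2\,dw\wedge d(1/\zeta)
$$
of $K_M$ over the point $(w,\,\zeta=z_1/z_2)$ of $M$. The left side is used
when $z_2\ne0$, and the right side when $z_1\ne0$. This identifies $X|_U$
with $U\times(\C^2\setminus\{0\})/\pm1$, so $(w,z_1,z_2)$ are local
holomorphic coordinates near every point of $X|_U$.

If another choice of $w$ and $e$ replaces $dw$ by $\phi\,dw$ and $\zeta$ by
$\psi\zeta$, then $z_1^2$ and $z_2^2$ are multiplied by $\psi/\phi$ and
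$1/(\phi\psi)$, respectively. Write $H:=h(e,e)$ and
$\omega_0^n=G\,(\ii)^{n^2}dw\wedge d\overline{w}$. The same change divides
$H$ by $|\psi|^2$ and $G$ by $|\phi|^2$. Hence
$$
s_1:=(H/G)^{1/2}|z_1|^2,\qquad s_2:=(HG)^{-1/2}|z_2|^2
$$
are globally defined smooth functions on $X$, and $(s_1,s_2)$ takes its
values in the quadrant $\Sigma:=[0,\infty)^2\setminus\{(0,0)\}$.

On the dense open set $X^\circ:=\{s_1s_2\ne0\}$, put
$\theta_j:=\partial\log s_j$ and $\omega_j:=\ii\,\partial\dbar\log s_j$.
Since $\ii\,\dbar\partial\log G=\Ric(\omega_0)=\omega_0$, we have
$$
\omega_1=\tfrac12(\omega_0-\gamma),\qquad
\omega_2=\tfrac12(\omega_0+\gamma),
$$
where pull-backs are omitted. By Assumption~\ref{assumption}, these are
K\"ahler forms on $W$, and
\begin{equation}\label{eq:P}
(y_1\omega_1+y_2\omega_2)^n=P(y_1,y_2)\,\omega_0^n,
\end{equation}
where
$$
P(y_1,y_2):=\prod_{k=1}^n\frac{(1-\mu_k)y_1+(1+\mu_k)y_2}{2}
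$$
is positive on $\Sigma$.

For a $(1,0)$-form $\theta$, we write
$[\theta]:=\ii\,\theta\wedge\overline{\theta}$. Now
$\theta_j\equiv dz_j/z_j$ modulo $dw^1,\dotsc,dw^n$, and
$Gs_1s_2=|z_1z_2|^2$. Therefore
\begin{equation}\label{eq:dV}
s_1s_2\,\omega_0^n\wedge[\theta_1]\wedge[\theta_2]
=(\ii)^{n^2}dw\wedge d\overline{w}\wedge[dz_1]\wedge[dz_2]=:dV.
\end{equation}
Up to a constant factor, $dV$ is the Euclidean volume form of our
coordinates.

Finally, multiplication by $c\in\C^*$ in the fibers of $K_M$ multiplies
each $s_j$ by $|c|$. So $s_1+s_2$ is a Hermitian norm on $K_M$, and we may
take
$$
S_W^L=\{s_1+s_2=1\}\subset X.
$$
Given a point of $W$, choose $w$ and $e$ with $dG=dH=0$ at that point.
Along the fiber of $M$ over it, $\ii\,\partial\dbar\log(s_1+s_2)$ is the
sum of a Fubini-Study form and $(s_1\omega_1+s_2\omega_2)/(s_1+s_2)$, which
is positive on $M$. This recovers the known fact that $K_M^{-1}$ is ample.

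\section{The Ricci-flat cone over $S_W^L$}\label{section:cone}

For $0\leqq a\leqq1$, we put $b:=1-a$ and
$$
p(x):=P\bigl(bx,\,a(1-x)\bigr),\qquad
F(a):=\int_0^1(a-x)\,p(x)\,dx.
$$
Suppose for the moment that $0<a<1$ and $F(a)=0$. Then $p>0$ on $[0,1]$,
and the polynomial
$$
q(x):=\int_0^x(a-y)\,p(y)\,dy
$$
vanishes at $0$ and $1$. Since $q'>0$ on $[0,a)$ and $q'<0$ on $(a,1]$,
both zeros are simple and $q>0$ between them. As $q'(0)=a\,p(0)$, the
rational function
$$
\frac{a(1-x)p}{q}-\frac1x
$$
has no pole in $[0,1]$. Let $f$ be a primitive of it near $[0,1]$, and set
$$
u:=xe^{f},\qquad v:=q/u.
$$
These functions are smooth near $[0,1]$. They are positive on $[0,1]$,
except for a simple zero of $u$ at $0$ and a simple zero of $v$ at $1$.
They satisfy
\begin{equation}\label{eq:uv}
uv=q,\qquad u'v=a(1-x)p,\qquad uv'=-bxp,
\end{equation}
where the third identity follows from the first two and $q'=(a-x)p$.

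\medskip
Consider the map $\R\times[0,1]\ni(t,x)\mapsto(s_1,s_2)\in\Sigma$ given by
\begin{equation}\label{eq:param}
s_1=e^{at}u(x),\qquad s_2=e^{bt}v(x).
\end{equation}
By \eqref{eq:uv}, the function $u^b/v^a$ increases strictly from $0$ to
$\infty$ on $[0,1]$. Hence the value of $s_1^b/s_2^a$ determines $x$, after
which \eqref{eq:param} determines $t$, and the map is bijective. Again by
\eqref{eq:uv}, its Jacobian is
$$
e^{t}(a\,uv'-b\,u'v)=-ab\,e^{t}p(x),
$$
which is nonzero {\it also at $x=0$ and $x=1$}. Values of $x$ just outside
$[0,1]$ are sent outside $\Sigma$, because $u$ and $v$ change sign. So the
smooth local inverses given by the inverse function theorem agree with the
global inverse on $\Sigma$. Composing with the functions $s_1$, $s_2$ of
Section~\ref{section:coordinates}, we obtain $t$ and $x$ as smooth
functions on all of $X$. We now define
$$
r^2:=e^{t/N},\qquad \omega:=\frac{\ii}{2}\,\partial\dbar r^2.
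$$

On $X^\circ$, logarithmic differentiation of \eqref{eq:param} gives
\begin{equation}\label{eq:theta}
\frac{\theta_1}{a}=\partial t+(1-x)\frac pq\,\partial x,\qquad
\frac{\theta_2}{b}=\partial t-x\,\frac pq\,\partial x.
\end{equation}
It follows that
$$
\dbar t=\frac xa\,\overline{\theta}_1+\frac{1-x}{b}\,\overline{\theta}_2,
\qquad
\frac{\overline{\theta}_1}{a}-\frac{\overline{\theta}_2}{b}
=\frac pq\,\dbar x.
$$
Apply $\ii\,\partial$ to the first equation and use the second. Since
$\omega=\frac{r^2}{2N}\bigl(\ii\,\partial\dbar t+\frac1N[\partial t]\bigr)$,
we find
\begin{equation}\label{eq:omega}
\omega=\frac{r^2}{2N}\left(\frac xa\,\omega_1+\frac{1-x}{b}\,\omega_2
+\frac pq\,[\partial x]+\frac1N\,[\partial t]\right).
\end{equation}
Every term is semipositive. To compute the top power, note that
\eqref{eq:P} and \eqref{eq:theta} give
$$
\left(\frac xa\,\omega_1+\frac{1-x}{b}\,\omega_2\right)^{n}
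=\frac{p}{(ab)^n}\,\omega_0^n,\qquad
\partial x\wedge\partial t=\frac{q}{ab\,p}\,\theta_1\wedge\theta_2.
$$
Hence, with the constant $C:=(n+1)(2Nab)^{-N}$,
$$
\omega^N=C\,e^t\cdot p\cdot\frac pq\cdot\frac{q^2}{p^2}\;
\omega_0^n\wedge[\theta_1]\wedge[\theta_2]=C\,dV,
$$
by $e^tq=s_1s_2$ and \eqref{eq:dV}. As $\omega$ is smooth on $X$, both
$\omega\geqq0$ and $\omega^N=C\,dV$ hold on all of $X$ by continuity.
Therefore $\omega$ is a K\"ahler form on $X$. Its determinant is constant
in the coordinates $(w,z_1,z_2)$, so it is Ricci-flat.

\medskip
It remains to see that the metric $\overline{g}$ of $\omega$ is a cone. The
holomorphic vector field
$$
Z:=N\left(az_1\frac{\partial}{\partial z_1}
+bz_2\frac{\partial}{\partial z_2}\right)
$$
is globally defined on $X$, because coordinate changes only rescale $z_1$
and $z_2$ by functions of $w$. Its flow $\Phi_\lambda$, $\lambda\in\C$,
multiplies $z_1$ by $e^{Na\lambda}$ and $z_2$ by $e^{Nb\lambda}$. By
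\eqref{eq:param}, we have $r\circ\Phi_\lambda=|e^\lambda|\,r$, and hence
$$
\Phi_\lambda^*\overline{g}=|e^\lambda|^2\,\overline{g},\qquad Zr^2=r^2.
$$
Applying $\dbar$ to the last equation gives
$i(Z)\,\partial\dbar r^2=\dbar r^2$. Its real part says that
$\overline{g}(E,\cdot)=r\,dr$ for $E:=Z+\overline{Z}$. So $E$ is orthogonal
to the level sets of $r$ and has length $r$. Consequently the
diffeomorphism
$$
\{r=1\}\times\R_{>0}\longrightarrow X,\qquad
(y,r)\longmapsto\Phi_{\log r}(y),
$$
pulls $\overline{g}$ back to $dr^2+r^2g$, where $g$ is the induced metric
on $\{r=1\}$. Along each orbit of $E$, the function $s_1+s_2$ increases
from $0$ to $\infty$ with positive derivative. Thus the flow of $E$
identifies $\{r=1\}$ with $S_W^L$. In view of Fact~\ref{fact:cone}, we have
proved:

\begin{Proposition}\label{prop:criterion}
If $0<a<1$ and $F(a)=0$, then $S_W^L$ carries a Sasaki-Einstein metric with
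Reeb field $\ii\,(Z-\overline{Z})$, whose K\"ahler cone is biholomorphic to
$X$.
\end{Proposition}

\begin{Remark}
The substitution $\xi=1-x/a$ shows that $F(a)=0$ is the integral condition
of \cite{MN}, with their parameter equal to $(a-b)/2b$. For $a=\frac12$ it
becomes $\int_{-1}^1\xi\prod_k(1+\mu_k\xi)\,d\xi=0$, which is the vanishing
of the Futaki invariant of $M$.
\end{Remark}

We next choose $a$. The function $F$ is a polynomial, and
$$
F(0)=-\int_0^1xP(x,0)\,dx<0<\int_0^1(1-x)P(0,1-x)\,dx=F(1).
$$
The intermediate value theorem therefore gives:

\begin{Lemma}\label{lem:root}
The function $F$ has a zero in the open interval $(0,1)$.
\end{Lemma}

Proposition~\ref{prop:criterion} and Lemma~\ref{lem:root} prove the first
assertion of Theorem~\ref{thm:main}. For the second, we use the following:

\begin{Fact}[Goto {\cite[Theorem~5.1]{Goto}}]\label{fact:goto}
Let $Y$ be an affine variety whose only singularity is a normal isolated
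point $o$, and suppose that $Y\setminus\{o\}$ is biholomorphic to the cone
of a Sasaki-Einstein manifold. If $\widetilde{Y}\to Y$ is a resolution with
trivial canonical bundle, then every K\"ahler class of $\widetilde{Y}$
contains a complete Ricci-flat K\"ahler metric.
\end{Fact}

Since $K_M^{-1}$ is ample, contracting the zero section of $K_M$ gives the
normal affine cone
$Y:=\operatorname{Spec}\bigoplus_{k\geqq0}H^0(M,K_M^{-k})$, with vertex $o$
and $Y\setminus\{o\}=X$. The total space $K_M$ is a resolution of $Y$. Its
canonical bundle is the pull-back of $K_M\otimes K_M^{-1}$, and so is
trivial. By Proposition~\ref{prop:criterion}, Fact~\ref{fact:goto} applies
to $\widetilde{Y}=K_M$, and Theorem~\ref{thm:main} follows. \qed

\section{Examples}

We close by evaluating the construction in two simple cases.

\begin{Example}
Let $(L,h)$ be trivial, so that $M=W\times\PP^1(\C)$. For $a=\frac12$ the
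polynomial $p$ is constant, $F(a)=0$, and $q$ is a multiple of $x(1-x)$.
For a suitable constant $f$, the pair $(u,v)$ is a multiple of $(x,1-x)$.
Then $r^{N}$ is a multiple of $s_1+s_2$, and we recover the regular
Sasaki-Einstein metric over the product.
\end{Example}

\begin{Example}
Let $L^2\cong K_W^{-1}$, with the metric induced by $\omega_0$, so that
every $\mu_k$ equals $\frac12$. In terms of $c:=a/b$, the equation $F(a)=0$
reads
$$
\sum_{j=0}^n\bigl\{(n+1-j)c-(j+1)\bigr\}(3c)^{n-j}=0.
$$
For $W=\PP^1(\C)$, this is $3c^2-c-1=0$. Hence $c=(1+\sqrt{13})/6$ and
$(a-b)/2b=(\sqrt{13}-5)/12$, in agreement with \cite{MN}. For a
K\"ahler-Einstein cubic threefold $W$, it is $27c^4-3c^2-2c-1=0$, which has
no positive rational root. In both cases $a/b$ is irrational, so the
Sasaki-Einstein structure is irregular.
\end{Example}

\end{document}
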